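# K-User Interference Channel with Backhaul Cooperation and No CSIT: The DoF vs. Backhaul Load Trade-Off Is a Parabola

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-user fading interference channel with $M$ antennas per transmitter and $N$ antennas per receiver. The receivers cooperate over a backhaul, and the transmitters have no channel state information (no CSIT). We show that, as $K$ grows, the least backhaul load per user that supports $d\le\min\{M,N\}$ degrees of freedom (DoF) per user is $d+d^2/N$. Centralized processing needs $2d$. Local processing therefore saves an amount of backhaul proportional to the size of the network, and the saving approaches a factor of two. In the optimal scheme, the receivers align the interference without help from the transmitters, and a hub learns only a fraction $d/N$ of the data. The converse holds for all codes and all interactive protocols. It splits an arbitrary code into layers of increasing density and charges each layer to a random cut of a different size. We also determine the large-$K$ trade-off with perfect CSIT for all $M$ and $N$, with cooperation on either side.

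**Index Terms.** Backhaul cooperation, degrees of freedom, interference alignment, no CSIT, centralized processing.

## I. Introduction

Base stations are joined by wired backhaul links, and they can spend the capacity of these links to remove interference. The basic question is how many backhaul bits are needed for a given wireless rate. At high power $P$, both are measured per user in units of $\log P$. This gives the DoF $d$ and the backhaul load $\alpha$.

For two single-antenna users, Wang and Tse [1], [2] answered the question within a constant gap, for cooperation on either side. Their results give $d=\min\{1,(1+\alpha)/2\}$. Ashraphijuo, Aggarwal and Wang [3] treated two multiple-antenna users with cooperating receivers. Ntranos, Maddah-Ali and Caire [4] introduced cooperation alignment and showed that three users have the same trade-off as two.

Kananian, Maddah-Ali and Khalaj [5] considered $K$ users with $M$ antennas at every node. They found the trade-off for even $K$, and its limit
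$$d=\min\{M,\;M/2+\alpha/4\}.\tag{1}$$
It is achieved by time sharing between interference alignment [6] and the *centralized scheme*, in which one node collects everything and sends back the results. They concluded that the gain of distributed processing does not scale with the network.

All of these results assume that the transmitters know the channel exactly. In an uplink the transmitters are mobile users, and this is the hardest assumption to meet. Without it the total DoF at $\alpha=0$ is bounded, so every DoF that scales with $K$ must be bought with backhaul. The centralized scheme pays $\alpha=2d$.

In this paper we determine the optimal price. Without CSIT, in the limit of many users,
$$\alpha=d+\frac{d^2}{N}.\tag{2}$$
The centralized scheme is thus suboptimal whenever $0<d<N$. We also show that with perfect CSIT it is suboptimal whenever $M\ne N$.

The scheme groups time slots whose cross channels agree, as in ergodic interference alignment [7]. In [7] the transmitters repeat their symbols over a group, which requires CSIT. Here they send fresh symbols, and the receivers combine the slots so that the interference depends on only a fraction $d/N$ of the data. A hub recovers that fraction and returns the interference.

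The converse is the main difficulty. The bound of [5] averages over cuts of one size. This cannot give (2), because a code may load different time slots and power levels differently, and each load calls for its own cut size. We prove an inequality that adds up cuts of different sizes while a genie gradually reveals the codewords. We then show that every code admits a suitable genie.

Several ingredients come from earlier work. Charging a message by its entropy given the recipient's knowledge is the idea of information cost [8]. Lemma 3 is an entropic relative of Kaufman's projection argument [9] and of the aligned images bound of Davoodi and Jafar [10]. Our layers are modeled on the principal partition of a polymatroid [11], and Lemma 4 is in the spirit of matroid sampling [12]. Sun [13] recently found curved capacity functions for a different problem, in which one server computes a generic linear function.

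Section II gives the model and Section III the results. Section IV proves the inequality for nested cuts. Sections V and VI prove the two theorems, and the appendices contain the proofs of the technical lemmas.

## II. Problem Formulation

There are $K\ge2$ transmitter–receiver pairs, indexed by $[K]$. At time $t=1,\dots,n$, receiver $i$ observes
$$y_i(t)=\sum_{j=1}^K \mathbf H_{ij}(t)\,x_j(t)+z_i(t),$$
where $x_j(t)\in\mathbb C^M$, $y_i(t)\in\mathbb C^N$, and the noise entries are i.i.d. $\mathcal{CN}(0,1)$. The channel entries are i.i.d. over links, antennas and time. Their law has a bounded density on $\mathbb C$ and a finite second moment, as in Rayleigh or Rician fading. We call $\mathbf H_{ii}$ the *direct* channels and the others the *cross* channels.

Let $\mathbf H$ denote all channel matrices of the block. Every receiver knows $\mathbf H$. With *perfect CSIT* the transmitters know it as well. With *no CSIT* they know only its law.

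The messages $W_j$ are independent and uniform, with rates $R_j$. Every transmitted sequence satisfies $\sum_t\|x_j(t)\|^2\le nP$. We write $X_j,Y_i,Z_i$ for length-$n$ sequences. A set in the subscript collects the corresponding users, and no subscript means all users. Logarithms are to base 2.

The backhaul carries a finite sequence of finite-valued messages $m_1,\dots,m_r$. Message $m_k$ goes from a fixed node $\sigma(k)$ to a fixed node $\rho(k)\neq\sigma(k)$. Every pair of cooperating nodes is linked, and $r$ is arbitrary.

### A. Receivers Cooperation

The codeword $X_j$ is a function of $W_j$, and also of $\mathbf H$ under perfect CSIT. Each $m_k$ is a function of $\mathbf H$, $Y_{\sigma(k)}$ and the messages that $\sigma(k)$ has already received. Receiver $i$ forms $\hat W_i$ from $\mathbf H$, $Y_i$ and the messages it has received.

### B. Transmitters Cooperation

We consider this case only with perfect CSIT. Each $m_k$ is a function of $\mathbf H$, $W_{\sigma(k)}$ and the messages that $\sigma(k)$ has already received. Transmitter $j$ forms $X_j$ from $\mathbf H$, $W_j$ and the messages it has received. Receiver $i$ forms $\hat W_i$ from $\mathbf H$ and $Y_i$.

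### C. DoF and Backhaul Load

Let $\Gamma_{ij}$ be the list of all messages from node $i$ to node $j$. As in [4], [5], the backhaul rate per user is
$$R_b=\frac1{nK}\sum_{i\ne j}H(\Gamma_{ij}).$$
The pair $(d,\alpha)$ is *achievable* if for each $P$ there are codes with arbitrarily small error probability such that, as $P\to\infty$,
$$\tfrac1K\textstyle\sum_jR_j\ge d\log P-o(\log P),\qquad R_b\le\alpha\log P+o(\log P).$$
We write $\mathsf{DoF}^*(\alpha)$ for the supremum of achievable $d$ at load $\alpha$, and $\alpha^*(d)$ for the infimum of achievable $\alpha$ at DoF $d$. Full cooperation gives $\mathsf{DoF}^*(\alpha)\le\min\{M,N\}$.

## III. Main Results

### A. No CSIT

**Theorem 1.** *Consider receivers cooperation with no CSIT. There is a constant $c_0=c_0(M,N)$ such that, for all $K\ge2$ and $0\le d\le\min\{M,N\}$,*
$$d+\frac{d^2}{N}-c_0\sqrt{\frac{\log K}{K}}\;\le\;\alpha^*(d)\;\le\;\frac{K-1}{K}\Big(d+\frac{d^2}{N}\Big).$$
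*Consequently,*
$$\lim_{K\to\infty}\mathsf{DoF}^*(\alpha)=\min\Big\{M,\;N,\;\frac{\sqrt{N^2+4N\alpha}-N}{2}\Big\}.$$

**Remark 1.** Without CSIT, every scheme in which one receiver can decode all messages has $\alpha\ge2d-(2N+M)/K$. Indeed, the receivers are statistically identical, so
$$\textstyle\sum_iI(W_i;Y_i|\mathbf H)\le I(W;Y_1|\mathbf H)\le nN\log P+O(n).$$
Hence, in DoF, the central receiver must be sent at least $Kd-N$, and the others together at least $Kd-M-N$. For large $K$, the optimal scheme beats this whole class by the factor $2N/(N+d)$.

**Remark 2.** For $M=N=1$ and $\alpha=1$, the limiting DoF is $(\sqrt5-1)/2$. Centralized processing gives $1/2$, and perfect CSIT gives $3/4$. The optimal scheme uses only a star in the backhaul and two rounds of messages. As in [7], its block length grows with $P$.

### B. Perfect CSIT

Let $d_0=MN/(M+N)$ and $K_0=(M+N)/\gcd(M,N)$. Let $K'$ be the largest multiple of $K_0$ not exceeding $K$, and put
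$$\gamma=1+\frac{K-K'}{K}\cdot\frac{\max\{M,N\}}{\min\{M,N\}},\qquad D_K(\alpha)=\min\Big\{M,\,N,\,d_0\Big(1+\frac{K}{K-1}\cdot\frac{\alpha}{M+N}\Big)\Big\}.$$

**Theorem 2.** *With perfect CSIT, cooperation on either side, and $K\ge K_0$,*
$$D_K(\alpha)\le\mathsf{DoF}^*(\alpha)\le D_K(\gamma\alpha).$$
*In particular, $\mathsf{DoF}^*(\alpha)=D_K(\alpha)$ whenever $K_0$ divides $K$, and the limit as $K\to\infty$ is $\min\{M,N,d_0(1+\alpha/(M+N))\}$.*

**Remark 3.** For $M=N$ and even $K$, this is the formula that [5] proves for constant channels. The value $d_0$ at $\alpha=0$ is the known DoF of alignment without cooperation [14]. For large $K$, full DoF costs
$$\min\{M,N\}+\frac{\min\{M,N\}^2}{\max\{M,N\}},$$
which is less than the centralized load $2\min\{M,N\}$ unless $M=N$. For $M\le N$ this equals (2) at $d=M$. So at full DoF, a large uplink saves no backhaul by acquiring CSIT.

**Remark 4.** Both theorems concern fading channels. We do not determine the exact finite-$K$ trade-off in Theorem 1, or in Theorem 2 when $K_0$ does not divide $K$.

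## IV. Nested Cuts

The following informal count explains (2) and the obstacle to proving it. Take $M=N=1$, and let every user send $d$ DoF in general position. A set of $qK$ receivers that pools its outputs still lacks $K\min\{qd,\,d-q\}^+$ DoF of its own messages. A backhaul symbol enters a random such set with probability $q(1-q)$. The choice $q=d/(1+d)$ then gives $\alpha\ge d+d^2$.

Now let the code send $1/3$ DoF in half of the slots and $1$ DoF in the other half. No single $q$ gives more than $\alpha\ge1$, whereas (2) claims $10/9$. We need to use different values of $q$ for different parts of the code, without counting any backhaul bit twice.

We write $Q\sim q$ if $Q\subseteq[K]$ contains each index independently with probability $q$, independently of everything else.

**Lemma 1.** *Consider any code with receivers cooperation. Let $B_1,\dots,B_L$ be finite-valued random variables, each a function of the next, and let $0<q_1\le\dots\le q_{L-1}<1$. Then*
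$$\sum_{i\ne j}H(\Gamma_{ij})\ge\sum_{l=1}^{L-1}\frac{\mathbb E_{Q\sim q_l}\big[I(W_Q;B_{l+1}\mid B_l,Y_Q,\mathbf H)-H(W_Q|\hat W_Q)\big]}{q_l(1-q_l)}.$$

*Proof.* Let $U_Q^k$ consist of $\mathbf H$, $Y_Q$ and those of $m_1,\dots,m_k$ whose recipient is in $Q$. Define
$$h_k(q,l)=\mathbb E_{Q\sim q}\big[H(m_k\mid U_Q^{k-1},B_l)\;\big|\;\rho(k)\in Q,\ \sigma(k)\notin Q\big].$$
The random sets for different $q$ can be coupled to be nested, and conditioning reduces entropy. So $h_k(q,l)$ is nonincreasing in $q$.

Since $\hat W_Q$ is a function of $U_Q^r$,
$$I(W_Q;B_{l+1}|B_l,U_Q^0)-H(W_Q|\hat W_Q)\le I(U_Q^r;B_{l+1}|B_l,U_Q^0)=\sum_{k:\rho(k)\in Q}I(m_k;B_{l+1}|B_l,U_Q^{k-1}).$$
A term with $\sigma(k)\in Q$ vanishes, because $m_k$ is then a function of $U_Q^{k-1}$. The expectation of the right side over $Q\sim q_l$ is therefore
$$q_l(1-q_l)\sum_k\big[h_k(q_l,l)-h_k(q_l,l+1)\big].$$
Divide by $q_l(1-q_l)$ and sum over $l$. Since $h_k(q_{l+1},l+1)\le h_k(q_l,l+1)$, the total contribution of message $k$ is at most
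$$h_k(q_1,1)\le H\big(m_k\,\big|\,U^{k-1}_{\{\rho(k)\}}\big).$$
The recipient knows all earlier messages on the same link. So these entropies, summed over the messages from $i$ to $j$, are at most $H(\Gamma_{ij})$. ∎

## V. Proof of Theorem 1

### A. Converse Proof

Let $(d,\alpha)$ be achievable. For each $P$, fix a code with error probability at most $1/P$. We write $a\lesssim b$ if $a\le b+o(n\log P)$ as $P\to\infty$, and $a\doteq b$ if this holds in both directions. The error terms may depend on $K,M,N$ and the fading law, but they are uniform over the profiles defined below. By Fano's inequality, $H(W_Q|\hat W_Q)\doteq0$.

Put
$$\eta=(M+N)\sqrt{\ln K/K},\qquad L=\lceil M/\eta\rceil,\qquad\theta_l=l\eta.$$
We will prove $\alpha\ge d+d^2/N-O(\eta)$, with a constant that depends only on $M$ and $N$. We may assume $\eta<M/2$, since otherwise $d+d^2/N\le4\eta$. Thus $L\ge3$.

**Step 1: Profiles.** For an integer $\lambda\ge0$, let $[x]_\lambda$ be $\lfloor x/2^\lambda\rfloor$, applied to each real and imaginary coordinate. Let $\|x\|_\infty$ be the largest absolute value of these coordinates of $x$.

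A *profile* is a random vector $\Lambda=(\Lambda(1),\dots,\Lambda(n))$ of nonnegative integers. It may have any joint law with $W$ and with other profiles. We take $W$ and all profiles to be jointly independent of $(\mathbf H,Z)$. Define
$$[X_j]_\Lambda=\big([x_j(t)]_{\Lambda(t)}\big)_{t\le n},\qquad|\Lambda|=2\,\mathbb E\sum_t\Lambda(t),$$
$$f_j(\Lambda)=H([X_j]_\Lambda\mid\Lambda),\qquad f(\Lambda)=\sum_jf_j(\Lambda).$$
Thus $f(\Lambda)$ measures the information in the codewords above the profile, and $|\Lambda|$ measures the room that one antenna has below it.

Let $\Lambda_0(t)$ be the least $\lambda\ge0$ with $\|x(t)\|_\infty<2^\lambda$, where $x(t)$ stacks all $K$ inputs. Then $4^{\Lambda_0(t)}\le4(1+\|x(t)\|^2)$, and every real coordinate of $[X]_{\Lambda_0}$ is $0$ or $-1$. By Jensen's inequality and the power constraint,
$$|\Lambda_0|\lesssim n\log P,\qquad f(\Lambda_0)\doteq0.\tag{3}$$
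From now on, all profiles satisfy $\Lambda\le\Lambda_0$ coordinatewise.

**Lemma 2.** *For every profile $\Lambda$ and every $Q\subseteq[K]$:*

*(a) $H(\Lambda)\doteq0$.*

*(b) $H([X]_\Lambda\mid W_Q)\doteq\sum_{j\notin Q}f_j(\Lambda)$.*

*(c) If $B$ determines $(\Lambda,[X]_\Lambda)$, and $(W,B)$ is independent of $(\mathbf H,Z)$, then $I(W;Y_Q|B,\mathbf H)\lesssim N|Q|\,|\Lambda|$.*

*Proof.* (a) A nonnegative integer variable with mean $u$ has entropy at most $\log(e(1+u))$. By (3) and concavity, $H(\Lambda)=O(n\log\log P)$.

(b) By (a) we may condition on $\Lambda$. The upper bound is then subadditivity. For the lower bound, let $W_{-j}$ denote all messages except $W_j$. Then
$$H([X]_\Lambda|W_Q,\Lambda)\ge\sum_{j\notin Q}H([X_j]_\Lambda|W_{-j},\Lambda)\ge\sum_{j\notin Q}\big(f_j(\Lambda)-I(W_j;W_{-j}|\Lambda)\big),$$
and $I(W_j;W_{-j}|\Lambda)\le H(\Lambda)$ because the messages are independent.

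(c) Subtract from $y_Q(t)$ the contribution of $2^{\Lambda(t)}[x(t)]_{\Lambda(t)}$. Given $B$, the remainder at each antenna has second moment $O(4^{\Lambda(t)})$. Its differential entropy is therefore at most $2\Lambda(t)+O(1)$. Sum over antennas and times, and subtract the entropy of the noise. ∎

By (a), conditioning on any bounded number of profiles changes an entropy only by $o(n\log P)$. We use this freely.

**Step 2: The layers.** For $l=1,\dots,L-1$, let $\Lambda_l$ minimize
$$f(\Lambda)+\theta_lK|\Lambda|$$
over all profiles $\Lambda\le\Lambda_{l-1}$. The minimum is over the conditional law of $\Lambda$ given $(W,\Lambda_0,\dots,\Lambda_{l-1})$. It is attained, since the objective is continuous on a finite product of simplices. Finally, put $\Lambda_L=0$.

Each layer is sparse:
$$0\lesssim f(\Lambda_l)-f(\Lambda_{l-1})\lesssim\theta_lK\big(|\Lambda_{l-1}|-|\Lambda_l|\big),\qquad1\le l\le L.\tag{4}$$
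The first inequality holds because a finer quantization determines a coarser one. For $l<L$, the second follows by comparing $\Lambda_l$ with $\Lambda_{l-1}$ in the minimization. For $l=L$, it holds because lowering one $\Lambda(t)$ by one reveals $2M$ bits per user, and $\theta_L\ge M$.

What remains below a layer is dense. By minimality,
$$f(\Lambda)-f(\Lambda_l)\ge\theta_lK\big(|\Lambda_l|-|\Lambda|\big)\qquad\text{for every profile }\Lambda\le\Lambda_l.\tag{5}$$

The genie is $B_l=(\Lambda_0,\dots,\Lambda_l,[X]_{\Lambda_l})$. It is a function of $B_{l+1}$. Fano's inequality and Lemma 2 give
$$n\sum_jR_j\lesssim I(W;Y|\mathbf H)\le H(B_L)+I(W;Y|B_L,\mathbf H)\lesssim f(\Lambda_L).\tag{6}$$

**Step 3: A small set of receivers learns almost nothing by itself.** For $2\le l\le L-1$, let
$$q_l=\frac{\theta_l-\eta}{N+\theta_l},\qquad\text{so that}\qquad Nq_l+\eta=(1-q_l)\theta_l.\tag{7}$$
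These numbers lie in $(0,1)$ and increase with $l$. The next two lemmas are proved in Appendices A and B. The first says that the outputs are about as large as some profile allows.

**Lemma 3.** *For every $l$ and $Q$ there is a profile $\Lambda^Q\le\Lambda_l$ such that*
$$I(W;Y_Q\mid W_Q,B_l,\mathbf H)\gtrsim H([X]_{\Lambda^Q}\mid W_Q,B_l)+N|Q|\,|\Lambda^Q|.$$

The second says that the density in (5) survives the removal of a random set of users, even against profiles that depend on that set.

**Lemma 4.** *Let $2\le l\le L-1$. For any family of profiles $\Lambda^Q\le\Lambda_l$, indexed by $Q\subseteq[K]$,*
$$\mathbb E_{Q\sim q_l}\Big[N|Q|\big(|\Lambda_l|-|\Lambda^Q|\big)-\sum_{j\notin Q}\big(f_j(\Lambda^Q)-f_j(\Lambda_l)\big)\Big]\lesssim\frac{M+N}{K}|\Lambda_l|.$$

By the chain rule,
$$I(W_Q;Y_Q|B_l,\mathbf H)=I(W;Y_Q|B_l,\mathbf H)-I(W;Y_Q|W_Q,B_l,\mathbf H).$$
Bound the first term on the right by Lemma 2(c) and the second by Lemma 3. Since $\Lambda^Q\le\Lambda_l$, Lemma 2(b) gives
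$$H([X]_{\Lambda^Q}|W_Q,B_l)\doteq\sum_{j\notin Q}\big(f_j(\Lambda^Q)-f_j(\Lambda_l)\big).$$
The resulting bound is the bracket in Lemma 4. With (3), we obtain
$$\mathbb E_{Q\sim q_l}\,I(W_Q;Y_Q|B_l,\mathbf H)\lesssim\frac{M+N}{K}\,n\log P.\tag{8}$$

**Step 4: Adding the layers.** Since $\mathbf H$ is independent of the messages and the genie,
$$I(W_Q;B_{l+1}|B_l,Y_Q,\mathbf H)\ge I(W_Q;B_{l+1}|B_l)-I(W_Q;Y_Q|B_l,\mathbf H).$$
Lemma 2 gives $I(W_Q;B_l)\doteq\sum_{j\in Q}f_j(\Lambda_l)$. Hence
$$\mathbb E_{Q\sim q_l}\,I(W_Q;B_{l+1}|B_l)\doteq q_l\big(f(\Lambda_{l+1})-f(\Lambda_l)\big).\tag{9}$$

Pass to a sequence $P\to\infty$ along which the bounded ratios
$$\frac{f(\Lambda_l)-f(\Lambda_{l-1})}{Kn\log P}\qquad\text{and}\qquad\frac{|\Lambda_{l-1}|-|\Lambda_l|}{n\log P}$$
converge, to $\mu_l$ and $\nu_l$ respectively. By (3), (4) and (6),
$$0\le\mu_l\le\theta_l\nu_l,\qquad\sum_{l=1}^L\nu_l\le1,\qquad\sum_{l=1}^L\mu_l\ge d.\tag{10}$$
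Apply Lemma 1 to $B_2,\dots,B_L$ and $q_2,\dots,q_{L-1}$, and use (8) and (9):
$$\alpha\ge\sum_{l=2}^{L-1}\frac{\mu_{l+1}}{1-q_l}-\sum_{l=2}^{L-1}\frac{M+N}{K^2q_l(1-q_l)}.$$

The second sum has fewer than $M/\eta$ terms, and $q_l(1-q_l)\ge\eta N/(M+N)^2$ in each of them. So it is at most $M(M+N)/(NK\ln K)=O(\eta)$.

In the first sum,
$$\frac1{1-q_l}=\frac{N+\theta_l}{N+\eta}=1+\frac{\theta_{l+1}}N-O(\eta).$$
Moreover, (10) gives $\sum_l\mu_l\le\theta_L\le2M$ and $\mu_1+\mu_2\le2\eta$. Therefore
$$\alpha\ge\sum_{l=1}^L\mu_l\Big(1+\frac{\theta_l}N\Big)-O(\eta).$$
Finally, $\sum_l\mu_l/\theta_l\le1$ by (10), so the Cauchy–Schwarz inequality gives
$$\sum_l\mu_l\theta_l\ge\Big(\sum_l\mu_l\Big)^2\ge d^2.$$
Thus $\alpha\ge d+d^2/N-O(\eta)$. ∎

### B. Achievable Scheme

We begin with the example $M=1$, $N=2$, $d=1$, ignoring noise. Take two slots with the same cross channels. Receiver $i$ adds its two outputs and obtains
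$$\mathbf H_{ii}(1)x_i(1)+\mathbf H_{ii}(2)x_i(2)+\sum_{j\ne i}\mathbf H_{ij}u_j,\qquad u_j=x_j(1)+x_j(2).$$
These are two equations in its own two symbols, and the interference depends only on the sums $u_j$. The receiver eliminates its own symbols in favor of $u_i$ and sends the one resulting equation to a hub. The hub solves for $u_1,\dots,u_K$ and returns the two interference values. The cost is three symbols per two slots, instead of four.

For the general scheme, cut time into *frames* of $b$ slots. An *ideal group* consists of $F$ frames, each with the law of Section II, that have identical cross channels and independent direct channels.

**Lemma 5.** *Suppose that, over the $F$ frames, transmitter $j$ applies a fixed linear precoder to $s_j\in\mathbb C^k$ and receiver $i$ applies a fixed linear combiner. Suppose that in an ideal group the combiner outputs, without noise, are*
$$r_i=\mathbf D_is_i+\mathbf J\sum_{j\ne i}\mathbf G_{ij}\mathbf Rs_j.\tag{11}$$
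*Here $\mathbf R\in\mathbb C^{k_1\times k}$ and $\mathbf J\in\mathbb C^{k\times k_2}$ are fixed, $\mathbf G_{ij}$ is linear in the cross channels, and $\mathbf D_i\in\mathbb C^{k\times k}$ depends only on the direct channels and is almost surely invertible. Then*
$$d=\frac k{bF},\qquad\alpha=\frac{K-1}K\cdot\frac{k_1+k_2}{bF}$$
*is achievable with perfect CSIT and cooperation on either side. If the precoder sends a separate part of $s_j$ in each frame, always through the same matrix, then the pair is achievable with receivers cooperation and no CSIT.*

*Proof.* We show how $K$ nodes solve (11) when node $i$ holds $r_i$ and wants $s_i$. Node $i$ sends $v_i=\mathbf R\mathbf D_i^{-1}r_i\in\mathbb C^{k_1}$ to node 1. Node 1 solves
$$v_i=u_i+\sum_{j\ne i}\mathbf R\mathbf D_i^{-1}\mathbf J\mathbf G_{ij}u_j,\qquad i\in[K].\tag{12}$$
For fixed direct channels, the determinant of (12) is a polynomial in the cross channels that equals 1 when they vanish. So it is almost surely nonzero.

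Node 1 returns $e_i=\sum_{j\ne i}\mathbf G_{ij}u_j\in\mathbb C^{k_2}$ to node $i$, which sets $s_i=\mathbf D_i^{-1}(r_i-\mathbf Je_i)$. By (12), $\mathbf Rs_i=u_i$, so these vectors solve (11). The solution is unique, because any solution gives a solution $u_j=\mathbf Rs_j$ of (12). The procedure sends $(K-1)(k_1+k_2)$ symbols.

With receivers cooperation, $s_i$ is the data and $r_i$ is observed. With transmitters cooperation, $r_i$ is the data and $s_i$ is the vector to be precoded. Appendix C treats the grouping of frames, noise and quantization. ∎

Now let $d=a/b\le\min\{M,N\}$ with positive integers $a,b$, and put $F=Nb$. Choose a matrix $\mathbf V\in\mathbb C^{Mb\times a}$ in which any $a$ rows are independent. Choose vectors $\pi_1,\dots,\pi_F\in\mathbb C^a$ of which any $a$ are independent. Vandermonde matrices provide both.

In frame $p$, transmitter $j$ sends $\mathbf Vs_j(p)$ with fresh data $s_j(p)\in\mathbb C^a$. This requires no CSIT. The effective channel of the frame is the $F\times a$ matrix
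$$\mathbf A_{ij}(p)=\operatorname{diag}\big(\mathbf H_{ij}(t):t\text{ in frame }p\big)\mathbf V.$$
In an ideal group it does not depend on $p$ when $i\ne j$.

Let $\bar y_i(p)\in\mathbb C^F$ stack the outputs of frame $p$. Receiver $i$ computes $r_i=\sum_p\pi_p\otimes\bar y_i(p)$, which without noise equals
$$\sum_p\pi_p\otimes\mathbf A_{ii}(p)s_i(p)+\sum_{j\ne i}(\mathbf I_a\otimes\mathbf A_{ij})\sum_p\pi_p\otimes s_j(p).$$
This has the form (11), with $k=k_2=aF$, $k_1=a^2$ and $\mathbf J=\mathbf I$.

The determinant of $\mathbf D_i$ is a polynomial in the direct channels, so it suffices to find one choice that makes $\mathbf D_i$ invertible. Label the $F$ output coordinates of a frame by $\mathbb Z_F$, so that coordinate $\ell$ belongs to slot $\ell \bmod b$. The cyclic interval $I_p=\{p,\dots,p+a-1\}$ contains at most $\lceil a/b\rceil\le M$ coordinates of each slot. We can therefore choose the direct channels of frame $p$ to copy distinct transmitted coordinates onto $I_p$ and to put zero elsewhere. The nonzero rows of $\mathbf A_{ii}(p)$ are then $a$ distinct rows of $\mathbf V$.

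If $\mathbf D_is_i=0$, then for each $\ell$,
$$\sum_{p:\,\ell\in I_p}\big(\mathbf A_{ii}(p)s_i(p)\big)_\ell\;\pi_p=0.$$
The sum involves $a$ independent vectors, so all its coefficients vanish. Hence $\mathbf A_{ii}(p)s_i(p)=0$, and $s_i(p)=0$, for every $p$.

Lemma 5 now gives DoF $a/b=d$ at load
$$\frac{K-1}K\cdot\frac{aF+a^2}{bF}=\frac{K-1}K\Big(d+\frac{d^2}N\Big).$$
Since $\alpha^*$ is nondecreasing, the bound extends to irrational $d$. This completes the proof of Theorem 1. ∎

## VI. Proof of Theorem 2

### A. Converse Proof

We use a cut argument as in [5], with unequal sides. Take disjoint sets $Q,A\subseteq[K]$ with
$$|Q|=\frac{K'M}{M+N},\qquad|A|=\frac{K'N}{M+N}.$$
The channel $\mathbf H_{QA}(t)$ from the transmitters in $A$ to the receivers in $Q$ is square and almost surely invertible. Write $R_Q=\sum_{j\in Q}R_j$, and similarly $R_A$.

With receivers cooperation, let $\Gamma$ list the messages from $Q^c$ to $Q$, and put $S=W_{A^c}$. With transmitters cooperation, let $\Gamma$ list the messages from $A$ to $A^c$, and put $S=(W_{A^c},\Gamma)$. In both cases $(S,\mathbf H)$ determines $X_{A^c}$.

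In the first case $\hat W_Q$ is a function of $(Y_Q,\Gamma,\mathbf H)$, and in the second it is a function of $(Y_Q,\mathbf H)$. In both cases $\hat W_A$ is a function of $(Y,\mathbf H)$. Fano's inequality gives
$$n(R_Q+R_A)\lesssim H(\Gamma)+I(S;Y_Q|\mathbf H)+I(W_A;Y|S,\mathbf H).\tag{13}$$
The term $H(\Gamma)$ comes from $R_Q$ in the first case and from $R_A$ in the second.

Put $\mathbf T(t)=\mathbf H_{Q^cA}(t)\mathbf H_{QA}(t)^{-1}$. From $(Y_Q,S,\mathbf H)$ one can compute $y_{Q^c}(t)$ up to the error $z_{Q^c}(t)-\mathbf T(t)z_Q(t)$. Hence
$$I(W_A;Y_{Q^c}|Y_Q,S,\mathbf H)\le n\,\mathbb E\log\det(\mathbf I+\mathbf T\mathbf T^\dagger)=O(n).$$
To see that the expectation is finite, note that each row of $\mathbf H_{QA}^{-1}$ has norm $1/|\zeta|$, where $\zeta$ is the inner product of a column of $\mathbf H_{QA}$ with an independent unit vector. The variable $\zeta$ has a bounded density.

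Thus (13) becomes
$$n(R_Q+R_A)\lesssim H(\Gamma)+I(W;Y_Q|\mathbf H)\lesssim H(\Gamma)+nN|Q|\log P.$$

Average over a uniformly random pair $(Q,A)$. Each user lies in $Q\cup A$ with probability $K'/K$. Each directed link contributes to $\Gamma$ with probability $g(K-g)/(K(K-1))$, where $g=|Q|$ for receivers cooperation and $g=|A|$ for transmitters cooperation. Therefore
$$K'd\le N|Q|+\alpha\frac{g(K-g)}{K-1}.$$
Here $N|Q|=K'd_0$, and substituting either value of $g$ gives $g(K-g)\le K'd_0\gamma K/(M+N)$. Together with $d\le\min\{M,N\}$, this is $d\le D_K(\gamma\alpha)$. ∎

### B. Achievable Scheme

Let $d$ be rational with $d_0\le d\le\min\{M,N\}$, and take $b=1$. Choose $F$ so that $w=dF/M$ and $w'=dF/N$ are integers. Both are at most $F$, and
$$\kappa=w+w'-F=F(d/d_0-1)\ge0.$$
Let $\omega=e^{2\pi\sqrt{-1}/F}$. For $p=1,\dots,F$, define a row vector and a column vector by
$$\phi_p=(\omega^{p\ell})_{0\le\ell<w},\qquad\pi_p=(\omega^{-p\ell})_{F-w'\le\ell<F}.$$
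Any $w$ of the $\phi_p$ are independent, and so are any $w'$ of the $\pi_p$. The two ranges of $\ell$ share $\kappa$ values, so $\sum_p\pi_p\phi_p$ has rank $\kappa$. Write it as $\mathbf J_0\mathbf R_0$ with inner dimension $\kappa$.

In slot $p$ of a group, transmitter $j$ sends $(\phi_p\otimes\mathbf I_M)s_j$, where $s_j\in\mathbb C^{wM}$. Receiver $i$ computes $\sum_p\pi_p\otimes y_i(p)$. In an ideal group, the cross channel from $j$ to $i$ becomes
$$(\mathbf J_0\otimes\mathbf I_N)(\mathbf I_\kappa\otimes\mathbf H_{ij})(\mathbf R_0\otimes\mathbf I_M).$$
This has the form (11), with $k=dF$, $k_1=\kappa M$, $k_2=\kappa N$ and
$$\mathbf D_i=\sum_p(\pi_p\phi_p)\otimes\mathbf H_{ii}(p).$$

Again it suffices to make $\mathbf D_i$ invertible for one choice of direct channels. Since $Nw'=Mw$, there is a bipartite multigraph on the $N$ receive antennas and the $M$ transmit antennas with degrees $w'$ and $w$, respectively. By König's theorem, a bipartite multigraph of maximum degree at most $F$ is a union of $F$ edge-disjoint matchings. Let $\mathbf H_{ii}(p)$ be the 0–1 matrix of the $p$-th matching.

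Let $\mathbf e_u$ denote standard basis vectors. Then $\mathbf D_i$ is the sum of $(\pi_p\otimes\mathbf e_u)(\phi_p\otimes\mathbf e_v^{\mathsf T})$ over all $dF$ edges $(u,v)$, where $p$ is the matching that contains the edge. The edges at one vertex have distinct values of $p$. So the column factors form a basis, the row factors form a basis, and $\mathbf D_i$ is invertible.

Lemma 5 gives DoF $d$ at load $\frac{K-1}K(M+N)(d/d_0-1)$. Hence $\mathsf{DoF}^*(\alpha)\ge D_K(\alpha)$. ∎

## Appendix A: Proof of Lemma 3

Put $S=(W_Q,B_l)$ and $a=N|Q|$. Let $\mathbf G(t)$ be the $a\times KM$ channel into the receivers in $Q$, and let $\mathbf G$ be the sequence of these matrices. The other rows of $\mathbf H$ are independent of $(W,S,Y_Q,\mathbf G)$, and $\mathbf G$ is independent of $(W,S)$. So the left side of the lemma equals $I(W;Y_Q,\mathbf G|S)$.

Draw $W'$ from the posterior law of $W$ given $(Y_Q,\mathbf G,S)$, conditionally independently of $W$. Then $(W',Y_Q,\mathbf G,S)$ has the same law as $(W,Y_Q,\mathbf G,S)$. Let $X'$ be the codewords of $W'$, and put $\Delta(t)=x(t)-x'(t)$. By the conditional independence,
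$$
\begin{aligned}
I(W;Y_Q,\mathbf G|S)&=I(W';Y_Q,\mathbf G,W|S)\\
&\ge I(W';W|S)+I(W';\mathbf G|W,S)\\
&\ge I(W';W|S)+I(\Delta;\mathbf G).
\end{aligned}\tag{14}
$$
The last step uses $I(W';\mathbf G|W,S)=I(W',W,S;\mathbf G)$.

Let $\Lambda^Q(t)$ be the least integer $\lambda\ge0$ with $\|\Delta(t)\|_\infty\le2^\lambda$. Since $S$ contains $B_l$, we have $[X']_{\Lambda_l}=[X]_{\Lambda_l}$ almost surely, so $\Lambda^Q\le\Lambda_l$. The lemma involves only the joint law of $\Lambda^Q$ with $(W,B_l)$, and we regard $\Lambda^Q$ as a profile with that law.

*The first term of (14).* Given $X'$ and $\Lambda^Q$, each real coordinate of $[X]_{\Lambda^Q}$ takes at most three values. Hence $H([X]_{\Lambda^Q}|W')\doteq0$, and
$$I(W';W|S)\ge I(W';[X]_{\Lambda^Q}|S)-H(\Lambda^Q)\gtrsim H([X]_{\Lambda^Q}|S).$$

*The second term of (14).* We use the Donsker–Varadhan inequality: if $\mathbb Ee^{\psi(\Delta,\mathbf G)}\le1$ under the product of the marginals, then $I(\Delta;\mathbf G)\ge\mathbb E\psi(\Delta,\mathbf G)$ in nats under the joint law.

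Let $\delta\ne0$ be a fixed vector and $\mathbf g$ a row of $\mathbf G(t)$. Condition on all entries of $\mathbf g$ except the one that multiplies the largest coordinate of $\delta$. This shows that $\mathbf g\delta$ has density $O(\|\delta\|^{-2})$. So there is a constant $C$ such that, for every $\delta$,
$$\mathbb Ee^{-|\mathbf g\delta|^2}\le\frac C{1+\|\delta\|^2}.$$
The rows are independent over antennas and time. We may therefore take
$$\psi=\sum_t\Big[a\ln\frac{1+\|\Delta(t)\|^2}C-\|\mathbf G(t)\Delta(t)\|^2\Big].$$
Under the joint law, $\mathbf G(t)\Delta(t)$ is the difference of $y_Q(t)-\mathbf G(t)x'(t)$ and $y_Q(t)-\mathbf G(t)x(t)$. Each of these has the law of the noise, so $\mathbb E\|\mathbf G(t)\Delta(t)\|^2\le4a$. Also, $4^{\Lambda^Q(t)}\le4(1+\|\Delta(t)\|^2)$. In bits, this gives
$$I(\Delta;\mathbf G)\ge a|\Lambda^Q|-O(n).$$
Substituting both bounds into (14) proves the lemma. ∎

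## Appendix B: Proof of Lemma 4

Write $q=q_l$ and $\theta=\theta_l$. Realize all the profiles $\Lambda^Q$ together, conditionally independently given $(W,\Lambda_0,\dots,\Lambda_l)$. Let $\Omega$ list them together with $\Lambda_0,\dots,\Lambda_l$. Since $K$ is fixed, $H(\Omega)\doteq0$.

Condition on a value of $\Omega$. A *cell* is a pair $c=(t,\lambda)$ with $0\le\lambda<\Lambda_l(t)$. The *digit* of user $j$ in this cell consists of the $2M$ bits $[x_j(t)]_\lambda\bmod2$.

For a profile $\Lambda\le\Lambda_l$ that is a function of $\Omega$, let $\mathcal C(\Lambda)$ be the set of cells with $\lambda\ge\Lambda(t)$. Knowing $[X_j]_\Lambda$ is equivalent to knowing $[X_j]_{\Lambda_l}$ and the digits in $\mathcal C(\Lambda)$. Also,
$$|\Lambda_l|-|\Lambda|=2\,\mathbb E_\Omega|\mathcal C(\Lambda)|.$$

Put $g(c)=\Pr_{Q\sim q}\big(c\in\mathcal C(\Lambda^Q)\big)$, and order the cells by decreasing $g$. Let $\beta_j(c)\in[0,2M]$ be the entropy of the digit of user $j$ in cell $c$, given its digits in earlier cells, given $[X_j]_{\Lambda_l}$, and given the value of $\Omega$. Put $\beta(c)=\sum_j\beta_j(c)$. By the chain rule, and because conditioning reduces entropy,
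$$f_j(\Lambda)-f_j(\Lambda_l)\gtrsim\mathbb E_\Omega\sum_{c\in\mathcal C(\Lambda)}\beta_j(c).\tag{15}$$
This holds with $\doteq$ if $\mathcal C(\Lambda)$ is always an initial segment of the order.

The function $g(t,\lambda)$ is nondecreasing in $\lambda$. So, for each $s\in(0,1)$, the initial segment $\{c:g(c)>s\}$ equals $\mathcal C(\Lambda)$ for a profile $\Lambda\le\Lambda_l$ determined by $\Omega$. Apply (5) to this profile, use the equality case of (15), and integrate over $s$. We obtain
$$\mathbb E_\Omega\sum_cg(c)\big(2\theta K-\beta(c)\big)\lesssim0.\tag{16}$$

Now define
$$\xi_c(Q)=2N|Q|-\sum_{j\notin Q}\beta_j(c).$$
For $Q\sim q$, this is a sum of $K$ independent terms, each confined to an interval of length at most $2(M+N)$. By (7),
$$\mathbb E_Q\xi_c+2\eta K=(1-q)\big(2\theta K-\beta(c)\big).$$
Hoeffding's inequality gives
$$\Pr\big(\xi_c>\mathbb E_Q\xi_c+2\eta K\big)\le e^{-2\eta^2K/(M+N)^2}=K^{-2},$$
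and always $\xi_c-\mathbb E_Q\xi_c\le2(M+N)K$. Hence
$$\mathbb E_Q\big[\mathbf 1\{c\in\mathcal C(\Lambda^Q)\}\,\xi_c(Q)\big]\le(1-q)\,g(c)\big(2\theta K-\beta(c)\big)+\frac{2(M+N)}K.\tag{17}$$

By (15), the left side of the lemma is at most
$$\mathbb E_\Omega\,\mathbb E_Q\sum_{c\in\mathcal C(\Lambda^Q)}\xi_c(Q)+o(n\log P).$$
Sum (17) over the cells and use (16). The expected number of cells is $|\Lambda_l|/2$, which gives the stated bound. ∎

## Appendix C: Completion of the Proof of Lemma 5

Fix $\epsilon>0$. Call an ideal group *good* if its channel entries, the norms of all $\mathbf D_i^{-1}$, and the norm of the inverse of the matrix in (12) are at most $C$. Choose $C$ so that this has probability at least $1-\epsilon$. The constants below may depend on $C$, but not on $P$.

*Grouping.* Consider the values of the cross channels of a frame whose entries are at most $C$ in modulus. Partition them into finitely many bins of diameter at most $P^{-1/2}$. Take a block of $n_0$ frames, and group the frames of each bin $F$ at a time, in order of arrival. For large $n_0$, fewer than $\epsilon n_0$ frames remain in incomplete groups.

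To each group, associate the ideal group that has its direct channels and the cross channels of its first frame. Use the group only if this ideal group is good. Given the bin labels, the frames are independent, and the direct channels keep their original law. So the expected number of frames that lie in no bin, or in a group that is not good, is at most $\epsilon n_0$. The expected number of used groups is thus at least $(1-2\epsilon)n_0/F$.

With perfect CSIT, all nodes can form the groups. Under the last hypothesis of the lemma, the transmitters send fresh data through the same matrix in every frame, and only the receivers need to know the groups.

*Noise and quantization.* Draw the data symbols uniformly from the Gaussian integers in a centered square of side $c\sqrt P$. For a small enough constant $c$ and large $P$, the power constraint holds in every slot. Replacing the true cross channels by those of the ideal group changes the outputs by $O(1)$.

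Round each backhaul symbol to the nearest Gaussian integer of modulus at most $P$. These symbols have fourth moment $O(P^2)$, so rounding adds mean-square error $O(1)$. All linear maps in the procedure have bounded norm. Hence receiver $i$ obtains each data symbol of a used group with mean-square error $O(1)$, and each such symbol conveys $\log P-O(1)$ bits.

*Rates.* The mutual information per block between the data of user $i$ and its estimates, given the channel, is at least
$$(1-2\epsilon)\frac{n_0}F\,k\,\big(\log P-O(1)\big).$$
The blocks are i.i.d., so random outer codes across blocks achieve this rate for all users with vanishing error probability.

Send the backhaul symbols in a fixed format with $\lfloor n_0/F\rfloor$ positions for groups, padded with zeros. For every codebook, each symbol has second moment $O(P)$, and hence entropy at most $\log P+O(1)$. The total backhaul entropy per block is at most
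$$(K-1)(k_1+k_2)\frac{n_0}F\big(\log P+O(1)\big).$$
A block has $bn_0$ slots. Letting $P\to\infty$ and then $\epsilon\to0$ proves the lemma. ∎
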